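\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\sgn}{sgn}

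\begin{document}
\title{Reflection positivity and Hankel operators---\\ superrigidity for arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in higher rank, reflection positivity turns a discrete symmetry into a continuous one. Let $\Gamma$ be an arithmetic subgroup of a simple hermitian group $G$ of tube type whose rational and real ranks agree and are at least $2$. Let $S\subseteq G$ be the compression semigroup of the associated symmetric cone. Then the Osterwalder--Schrader Hilbert space of every non-degenerate Hankel positive representation of $(\Gamma,\Gamma\cap S,\tau)$ carries a canonical positive energy representation of the universal covering of $G$. For $\Gamma=\Sp_{2n}(\Z)$, $n\ge2$, we prove a full superrigidity theorem: after splitting off the kernel of a single operator, every $*$-representation of $\Gamma\cap S$ by contractions extends uniquely to a continuous one of $S\times\Sp_{2n}(\F_2)$. Up to this finite factor, the lattice and the Lie group have the same non-degenerate Osterwalder--Schrader transforms. Rigidity fails for $n=1$.\\
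Keywords: Hankel operator, reflection positive representation, L\"uscher--Mack Theorem, superrigidity, Olshanski semigroup.\\
MSC 2020: Primary 22E40; Secondary 22E45, 43A35, 47B35.
\end{abstract}

\tableofcontents

\section*{Introduction}

{\it Reflection positivity} is the condition by which a euclidean field theory produces a Hilbert space with a positive Hamiltonian (\cite{GJ81}). In representation theory it leads from unitary representations of a symmetric Lie group to unitary representations of the dual group (\cite{LM75,JO98,NO18}). The known constructions begin by differentiating a continuous representation. The main point of this paper is that a representation of a lattice of higher rank can already suffice.

We work in the framework of Adamo, Neeb and Schober \cite{ANS22}. There one considers a group $G$, an involutive automorphism $\tau$, and a subsemigroup $S$ stable under $s^\sharp=\tau(s)^{-1}$. A {\it Hankel positive representation} consists of a unitary representation $(U,\cE)$ of $G$, an $S$-invariant closed subspace $\cE_+$, and a positive operator $H$ on $\cE_+$ satisfying an abstract Hankel relation. Reflection positive representations are the special case where $H$ is the compression of a unitary involution implementing $\tau$. On the Hilbert space defined by $H$, the semigroup $S$ acts by a $*$-representation, the {\it Osterwalder--Schrader (OS) transform}.

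For $(\Z,\N_0,-\mathrm{id})$ the OS transform has the form $k\mapsto T^k$ with a hermitian contraction $T$. This is the origin of the Carleson measures on $(-1,1)$ studied in \cite{ANS22}. Away from $\ker T$, the formula $T^k=\sgn(T)^k|T|^k$ extends it to the Lie semigroup $[0,\infty)\times\Z/2$. At first sight this depends entirely on commutativity. For instance, the monoid $\SL_2(\N_0)$ is free, and every pair of sufficiently small hermitian operators arises from a reflection positive representation of $\SL_2(\Z)$ (Example~\ref{ex:rankone}).

In higher rank the extension reappears. Let $n\ge2$, $G=\Sp_{2n}(\R)$, $\Gamma=\Sp_{2n}(\Z)$, and write
\[
u(x)=\begin{pmatrix}\1&x\\0&\1\end{pmatrix},\qquad
l(y)=\begin{pmatrix}\1&0\\y&\1\end{pmatrix},\qquad
m(g)=\begin{pmatrix}g&0\\0&g^{-\top}\end{pmatrix}.
\]
Let $\tau$ be conjugation by $\diag(\1,-\1)$, let
\[ S=\{u(x)m(g)l(y): x,y\ge0,\ g\in\GL_n(\R)\},\qquad S_\Gamma=\Gamma\cap S,\]
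and put $s_0=u(\1)l(\1)$. Our main result (Theorem~\ref{thm:super}) is the following. {\it For every $*$-representation $\pi$ of the countable semigroup $S_\Gamma$ by contractions, $\ker\pi(s_0)$ is invariant, and on its orthogonal complement
\[\pi(s)=\pi_c(s)\,\sigma(s\bmod 2),\]
where $\pi_c$ is a continuous $*$-representation of $S$ and $\sigma$ is a commuting unitary representation of $\Sp_{2n}(\F_2)$.} The irreducible representations with $\pi(s_0)\ne0$ thus come from unitary highest weight modules. Moreover, such a $\pi$ is an OS transform for $\Gamma$ if and only if $\pi_c$ is one for $G$ (Theorem~\ref{thm:transfer}).

The analytic core of this result holds for arithmetic subgroups of all simple tube type groups whose rational and real ranks agree and are at least $2$. These include the integral conformal groups of Minkowski spaces of dimension $\ge3$. We show that the logarithms of the operators $|\pi(s)|$, for $s$ in two opposite unipotent subgroups, generate a unitary representation of the simply connected Lie group (Theorem~\ref{thm:LM}). No finite dimensionality, compactness or common domain is assumed.

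For continuous representations, the passage from $S$ to a unitary representation is the L\"uscher--Mack Theorem \cite{LM75}. Its extensions \cite{MN12,Oe18} also concern semigroups with interior points. Jorgensen and \'Olafsson \cite{JO98} applied it to degenerate complementary series of tube type groups, and the restrictions of their representations to $\Gamma$ are examples for the present theory. The sequels \cite{ANS24,Sc24} of \cite{ANS22} treat one-dimensional groups. Classical superrigidity (\cite{BMS67,Ma91}) concerns finite dimensional representations, and Bekka's operator algebraic version \cite{Be07} concerns finite factors. The plan of reconstructing a Lie group from unipotent elements goes back to the algebraic proofs of superrigidity in \cite{BMS67,St85}. There one shows that unipotent elements act virtually unipotently, whereas here they act by hermitian operators, typically with continuous spectrum.

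Our key step is Proposition~\ref{prop:ranktwo}. Positivity lets us interpolate the two unipotent lattices by unitary representations of vector groups. A limit argument, modelled on the Mautner phenomenon, shows that conjugating a suitable generator of one group by the other produces a quadratic polynomial with commuting coefficients. One integral relation, continued analytically across a strip, identifies these coefficients. This yields a relation of Steinberg for all real parameters, and that relation suffices for integration.

We describe $\pi$ on all of $\Gamma\cap S$ only for the Siegel modular group, and we do not treat cocompact lattices. The rigidity concerns the OS transform; we do not claim that $U$ itself extends to $G$.\\

\noindent{\bf Structure of this paper:} Section~\ref{sec:1} shows, for arbitrary symmetric semigroups, that Hankel positivity and reflection positivity produce the same OS transforms. Section~\ref{sec:2} introduces the arithmetic semigroups, and Section~\ref{sec:3} proves the L\"uscher--Mack Theorem for them. Section~\ref{sec:4} contains the results on $\Sp_{2n}(\Z)$. The structure theory we need is collected in Appendix~\ref{app}.\\

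\noindent{\bf Notation:}
\begin{itemize}
\item Scalar products are linear in the second argument. Continuity of representations refers to the strong operator topology.
\item Semigroups contain $\1$. A {\it $*$-representation} is a homomorphism $\pi$ into the contractions of a Hilbert space with $\pi(\1)=\1$ and $\pi(s^\sharp)=\pi(s)^*$.
\item Selfadjoint operators {\it commute} if their spectral measures do. Their linear combinations are then defined by the joint spectral measure.
\item $E_{ij}$ denotes the matrix units, and $\Ad(A)T=ATA^{-1}$.
\end{itemize}

\section{Hankel positivity and unitary dilations}\label{sec:1}

In this section $(G,S,\tau)$ is any {\it symmetric semigroup}: $\tau$ is an involutive automorphism of the group $G$, and the subsemigroup $S$ is stable under $s^\sharp=\tau(s)^{-1}$.

\begin{defn} (\cite[\S1]{ANS22}) Let $(U,\cE)$ be a unitary representation of $G$ and $\cE_+$ a closed $U(S)$-invariant subspace. Put $U_+(s)=U(s)|_{\cE_+}$. If a bounded operator $H\ge0$ on $\cE_+$ satisfies
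\[HU_+(s)=U_+(s^\sharp)^*H\quad\text{for}\quad s\in S,\]
then $(\cE,\cE_+,U,H)$ is called {\it Hankel positive}. It is {\it reflection positive} if $H$ is the compression of a unitary involution $\theta$ with $\theta U(g)\theta=U(\tau(g))$. Its {\it OS transform} is the $*$-representation $\pi$ on $\cH=\cE_+\ominus\ker H$ determined by
\begin{equation}\label{eq:os}\pi(s)H^{1/2}=H^{1/2}U_+(s).\end{equation}
\end{defn}

The next theorem is a counterpart, on the level of OS transforms, of the main result of \cite{ANS22}. For one-parameter groups the link with dilations is developed in \cite{NO15}. The doubling used in the proof also occurs for involutive operator algebras (\cite{BW18}), and the integral formula is familiar from modular theory.

\begin{thm}\label{thm:dil}{\rm(Characterization of OS transforms)}
For a $*$-representation $(\pi,\cH)$ of $S$, the following are equivalent:
\begin{itemize}
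\item[\rm(a)] $\pi$ is the OS transform of a Hankel positive representation.
\item[\rm(b)] $\pi$ is the OS transform of a reflection positive representation.
\item[\rm(c)] $\pi(s)=j^*U(s)j$ on $S$, for a unitary representation $U$ of $G$ and an isometry $j$.
\item[\rm(d)] For a dense set of $\xi\in\cH$, the function $\phi_\xi(s)=\la\xi,\pi(s)\xi\ra$ is the restriction of a matrix coefficient of a unitary representation of $G$.
\end{itemize}
The same holds for topological groups, with $\tau$ and all representations continuous.
\end{thm}

\begin{proof}
The implications (b) $\Rightarrow$ (a) and (c) $\Rightarrow$ (d) are clear.

(a) $\Rightarrow$ (c): Let $\xi,\eta$ lie in the spectral subspace of $H$ for $[\delta,\infty)$, where $\delta>0$. The entire function $\Phi(z)=\la H^{-\bar z}\xi,\pi(s)H^z\eta\ra$ is bounded on vertical strips. By \eqref{eq:os} for $s$ and $s^\sharp$,
\[\Phi(\tfrac12+it)=\la H^{it}\xi,U(s)H^{it}\eta\ra,\qquad
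\Phi(-\tfrac12+it)=\la H^{it}\xi,U(\tau(s))H^{it}\eta\ra.\]
The Poisson formula for the strip reads
\[\Phi(0)=\int_\R\big(\Phi(\tfrac12+it)+\Phi(-\tfrac12+it)\big)\,d\nu(t),\qquad d\nu(t)=\frac{dt}{2\cosh\pi t}.\]
Hence (c) holds for the pointwise action of $U\oplus(U\circ\tau)$ on $L^2(\R,\nu;\cE\oplus\cE)$ and the isometry $(j\xi)(t)=(H^{it}\xi,H^{it}\xi)$.

(c) $\Rightarrow$ (b): Suppose that $\phi_\xi(s)=\la\eta,U(s)\zeta\ra$ on $S$. Let $U'=U\oplus(U\circ\tau)$, let $\theta$ exchange the summands, and put $v=(\zeta,\eta)/\sqrt2$. For $s,t\in S$,
\[\la U'(s)v,\theta U'(t)v\ra=\tfrac12\big(\overline{\phi_\xi(t^\sharp s)}+\phi_\xi(s^\sharp t)\big)=\la\pi(s)\xi,\pi(t)\xi\ra.\]
Taking for $\cE_+$ the closed span of $U'(S)v$, we obtain (b) for the cyclic subrepresentation generated by $\xi$. Under (c) this applies to every $\xi$, and $\pi$ is a direct sum of cyclic subrepresentations.

(d) $\Rightarrow$ (c): By the last two steps, the subrepresentations satisfying (c) span a dense subspace. Therefore $\pi$ embeds into their direct sum. Property (c) passes to direct sums and subrepresentations.

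All these constructions preserve continuity.
\end{proof}

\section{Arithmetic symmetric semigroups}\label{sec:2}

In this section we fix the setting and carry out the commutative part of the interpolation.

Let $\mathbf G$ be a simply connected semisimple algebraic $\Q$-group such that the Lie algebra $\g$ of the connected group $G=\mathbf G(\R)$ is simple hermitian of tube type. We assume that
\begin{equation}\label{eq:rank}\operatorname{rank}_\Q\mathbf G=\operatorname{rank}_\R\mathbf G\ge2.\end{equation}
Fix a rational element $h$ for which the eigenspaces of $\ad h$ form a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Let $\tau$ be the involution of $\mathbf G$ acting by $(-1)^j$ on $\g_j$. It fixes the centralizer $G_0$ of $h$ in $G$ pointwise. The dual Lie algebra $\g_0+i(\g_1+\g_{-1})$ is isomorphic to $\g$, so the dual group of the L\"uscher--Mack Theorem is the universal covering $\widetilde G$.

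Let $C_\g\subseteq\g$ be a minimal non-zero closed convex invariant cone. Then $C_\pm=(\pm C_\g)\cap\g_{\pm1}$ are closed symmetric cones, and
\[S=\exp(C_+)G_0\exp(C_-)=G_0\exp(C_++C_-)\]
is a closed $\sharp$-invariant subsemigroup (\cite{Ko95,LL00}). We have $g^\sharp=g^{-1}$ on $G_0$ and $s^\sharp=s$ on $\exp C_\pm$.

\begin{defn}
Let $\Gamma\subseteq\mathbf G(\Q)$ be a $\tau$-invariant arithmetic subgroup and $S_\Gamma=\Gamma\cap S$. Put
\[\Lambda_\pm=\{x\in C_\pm:\exp x\in\Gamma\}.\]
The {\it elementary semigroup} $M\subseteq S_\Gamma$ is generated by $\exp\Lambda_+$, $\exp\Lambda_-$ and $\Gamma\cap G_0$. A $*$-representation $\pi$ of $M$ or $S_\Gamma$ is {\it non-degenerate} if $\pi(\exp x)$ is injective for all $x\in\Lambda_\pm$. A Hankel positive representation is non-degenerate if its OS transform is.
\end{defn}

Examples of $\Gamma$ are $\Sp_{2n}(\Z)$ and $\mathrm{SU}_{n,n}(\Z[i])$ for $n\ge2$, $\mathrm{Spin}_{2,d}(\Z)$ for $d\ge3$, and their $\tau$-invariant subgroups of finite index. Non-degeneracy corresponds to the condition that a Carleson measure on $(-1,1)$ has no atom at $0$.

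\begin{lem}\label{lem:PK}
Let $\pi$ be a non-degenerate $*$-representation of $M$. There are unique linear families $(P(x))_{x\in\g_1}$ and $(K(y))_{y\in\g_{-1}}$, each consisting of commuting selfadjoint operators, such that
\[|\pi(\exp x)|=e^{-P(x)},\qquad |\pi(\exp y)|=e^{-K(y)}\quad\text{for}\quad x\in\Lambda_+,\ y\in\Lambda_-.\]
They are positive on $C_+$ and $C_-$, respectively. The maps $x\mapsto\sgn\pi(\exp x)$ extend to homomorphisms of the lattices $\Lambda_\pm-\Lambda_\pm$.
\end{lem}

\begin{proof}
The operators $\pi(\exp x)$, $x\in\Lambda_+$, form a countable commuting family of injective hermitian contractions. Their joint spectral measure is therefore carried by the nowhere vanishing characters $\Lambda_+\to[-1,1]$. Such a character extends to the lattice $\Lambda_+-\Lambda_+$, which spans $\g_1$. It is thus a sign character times $e^{-p}$, with $p$ linear and non-negative on $C_+$. Let $P(x)$ be the spectral integral of $p(x)$. The construction of $K$ is the same, and uniqueness is clear.
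\end{proof}

We obtain continuous unitary representations of the vector groups $\g_{\pm1}$:
\begin{equation}\label{eq:Vpm}V_+(x)=e^{iP(x)},\qquad V_-(y)=e^{-iK(y)}.\end{equation}
In rank one they need not be related at all.

\begin{ex}\label{ex:rankone}
For $\Gamma=\SL_2(\Z)$, the semigroup $S_\Gamma$ is $\{\pm\1\}$ times the free monoid on $u(1)$ and $l(1)$. Any two hermitian operators on $\cH$ of norm at most $\frac12$ define a $*$-representation $\pi$ with $\pi(-\1)=\1$ and $\sum_s\|\pi(s)\|^2<\infty$. Hence $q(f)=\sum_s\pi(s)f(s)$ is a bounded surjective intertwiner $\ell^2(S_\Gamma,\cH)\to\cH$. So $H=q^*q$ is a positive Hankel operator for the left regular representation on $\ell^2(\Gamma,\cH)$, with OS transform $\pi$. By Theorem~\ref{thm:dil}, $\pi$ also comes from a reflection positive representation.
\end{ex}

\section{A L\"uscher--Mack Theorem for arithmetic groups}\label{sec:3}

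In this section we show that, under \eqref{eq:rank}, $V_+$ and $V_-$ generate a representation of $\widetilde G$. Let $R_\pm$ be the set of non-zero elements on extreme rays of $C_\pm$. We call $(e,f)\in R_+\times R_-$ a {\it commuting pair} if $[e,f]=0$, and a {\it standard pair} if $(e,[e,f],f)$ is an $\mathfrak{sl}_2$-triple. We shall verify, for all $c\in\R$ and $t\in\R^\times$, the relations
\begin{align}
\Ad(V_+(te))V_-(cf)&=V_-(cf)&&\text{for commuting pairs},\tag{R0}\\
\Ad(V_+(te))V_-(cf)&=\Ad(V_-(t^{-1}f))V_+(-ct^2e)&&\text{for standard pairs}.\tag{R1}
\end{align}
The second is a form of Steinberg's rank one relation (\cite[\S6]{St68}).

\subsection{The relations in rank two}

We identify $\mathfrak{sp}_4(\R)_{\pm1}$ with $\Sym_2(\R)$ by means of $u$ and $l$. A $\Q$-homomorphism $\iota\colon\Sp_4\to\mathbf G$ is called {\it admissible} if its differential preserves the gradings and maps the matrices $vv^\top\ne0$ in degree $\pm1$ into $R_\pm$. Such maps exist by Lemma~\ref{lem:app}(c). We suppress $\iota$ from the notation.

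We shall use the following identity in $\Sp_{2n}$, which is checked by multiplying out:
\begin{equation}\label{eq:comm}
u(x)l(y)u(-x)=l(y)\,m(\1+xy)\,u(-xyx)\qquad\text{if }\ yxy=0.
\end{equation}

\begin{prop}\label{prop:ranktwo}
Let $\pi$ be a non-degenerate $*$-representation of $M$ and let $\iota$ be admissible. Then {\rm(R0)} holds for $(e,f)=(E_{11},E_{22})$, and {\rm(R1)} holds for $(e,f)=(E_{11},E_{11})$.
\end{prop}

\begin{proof}
Choose $N$ such that $\iota$ maps the principal congruence subgroup of level $N$ into $\Gamma$, and put $k=2N$. For integral $x\ge0$ we then have
\[\pi(u(kx))=e^{-kP(x)},\qquad\pi(l(kx))=e^{-kK(x)}.\]
If $v,w\in\Z^2$ are orthogonal, then $u(kvv^\top)$ and $l(kww^\top)$ commute. As rational directions are dense and $V_\pm$ are continuous,
\begin{equation}\label{eq:orth}
P(vv^\top)\text{ commutes with }K(ww^\top)\quad\text{for all orthogonal }v,w\in\R^2.
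\end{equation}
This contains (R0). To prove (R1), we put
\[J=E_{12}+E_{21},\qquad X=P(J),\qquad Y=K(E_{22}),\qquad Z=P(E_{11}).\]

\noindent{\bf Part 1:} {\it There are selfadjoint operators $L,Z'$ such that $Y,L,Z',Z$ commute and}
\begin{equation}\label{eq:quad}\Ad(V_+(sJ))Y=Y+sL+s^2Z'\quad\text{for}\quad s\in\R.\end{equation}
For $\eps>0$, consider the unitary representation of $\R^3$ given by
\[\rho_\eps(a,b,c)=\Ad\big(V_+(\eps^{-1}E_{11})\big)\,V_-(aE_{22}+\eps bJ+\eps^2cE_{11}).\]
The vectors $v=(1,-\eps s)^\top$ and $w=(\eps s,1)^\top$ are orthogonal, and
\[\eps^{-1}(E_{11}-vv^\top)=sJ-\eps s^2E_{22}.\]
Hence \eqref{eq:orth} gives
\[\rho_\eps(a,as,as^2)=\Ad\big(V_+(sJ-\eps s^2E_{22})\big)V_-(aww^\top)\longrightarrow\Ad(V_+(sJ))e^{-iaY}\]
strongly for $\eps\to0$. The vectors $(1,s,s^2)$, $s=0,\pm1$, form a basis of $\R^3$. Therefore $\rho_\eps$ converges pointwise to a continuous unitary representation
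\[\rho(a,b,c)=e^{-i(aY+bL+cZ')},\]
and \eqref{eq:quad} holds for all $s$. Since $Z$ commutes with $X$ and $Y$, it commutes with $\rho$.

\medskip\noindent{\bf Part 2:} {\it We have $Z'=Z$, and $W:=\pi(m(\1+k^2E_{12}))$ equals $e^{-ik^2L}$.}

By \eqref{eq:comm} for $kJ$ and $kE_{22}$, we have, with $x=k\1$,
\[u(x+kJ)\,l(kE_{22})\,u(x+k^3E_{11})=u(x)\,l(kE_{22})\,m(\1+k^2E_{12})\,u(x+kJ).\]
Every factor lies in $M$, so we may apply $\pi$. Let $\xi,\eta$ have compact spectral support for the family $P$ on $\Sym_2(\R)$. Evaluating between $e^{P(x)}\xi$ and $e^{P(x+kJ)}\eta$, we find
\begin{equation}\label{eq:weak}
\la e^{-kX}\xi,Te^{kX}\eta\ra=\la\xi,e^{-kY}W\eta\ra,\quad\text{where}\quad T=e^{-kY-k^3Z}.
\end{equation}
The entire function $z\mapsto\la e^{-i\bar zX}\xi,Te^{-izX}\eta\ra$ is bounded on the strip $0\le\operatorname{Im}z\le k$. On both boundary lines it is bounded by $\|\xi\|\|\eta\|$; for the upper line, apply \eqref{eq:weak} to $e^{-isX}\xi$ and $e^{-isX}\eta$. By the Three Lines Theorem it equals $\la\xi,T(z)\eta\ra$ for contractions $T(z)$. These are weakly continuous on the strip and holomorphic in its interior. By \eqref{eq:quad} and \eqref{eq:weak},
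\[T(s)=e^{-k(Y+sL+s^2Z'+k^2Z)}\quad\text{for }s\in\R,\qquad T(ik)=e^{-kY}W.\]

Now let $\zeta$ have compact spectral support for $(Y,L,Z',Z)$. The entire function $z\mapsto e^{-k(Y+zL+z^2Z'+k^2Z)}\zeta$ agrees with $T(z)\zeta$ on $\R$, hence on the strip. We put $z=ik$ and cancel the injective operator $e^{-kY}$ to obtain
\[W\zeta=e^{-ik^2L}e^{k^3(Z'-Z)}\zeta.\]
Since $W$ is unitary, $\|e^{k^3(Z'-Z)}\zeta\|=\|\zeta\|$ for all these $\zeta$. This forces $Z'=Z$, and the formula for $W$ follows.

\medskip\noindent{\bf Part 3:} {\it We have $\Ad(V_-(sJ))Z=Z+sL+s^2Y$.}

Conjugation by $\left(\begin{smallmatrix}0&J\\J&0\end{smallmatrix}\right)$ is an automorphism of $\Sp_4$ exchanging $u(x)$ and $l(JxJ)$. So Parts 1 and 2 also apply with $P(x)$ and $K(JxJ)$ exchanged. They give an operator $L'$, commuting with $Y$ and $Z$, with $\Ad(V_-(sJ))Z=Z+sL'+s^2Y$. Consequently
\[\rho_\eps(0,b,0)=e^{iZ/\eps}V_-(\eps bJ)e^{-iZ/\eps}=e^{-i(bL'+\eps b^2Y)}V_-(\eps bJ)\longrightarrow e^{-ibL'}.\]
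By Part 1 the limit is $e^{-ibL}$. Thus $L'=L$.

\medskip\noindent{\bf Part 4:} Put $Q(a,b)=a^2Z+abL+b^2Y$. By Parts 1--3,
\[\Ad(V_+(sJ))Q(a,b)=Q(a+sb,b),\qquad\Ad(V_-(sJ))Q(a,b)=Q(a,b+sa).\]
For $A=V_-(-J)V_+(J)$ we get $\Ad(A)Q(a,b)=Q(a+b,-a)$. Comparing coefficients gives $\Ad(A)Y=Z$ and $\Ad(A)L=2Z-L$. Hence
\[\Ad(A)W=e^{-2ik^2Z}W^{-1}.\]
We claim that
\begin{equation}\label{eq:weyl}\Ad(A)K(y)=P(JyJ)\quad\text{for}\quad y\in\Sym_2(\R).\end{equation}
We have proved this for $y=E_{22}$. Exchanging the two coordinates proves it for $y=E_{11}$. For $w=(1,-k^2)^\top$, conjugation in $M$ shows that
\[\Ad(W)K(E_{11})=K(ww^\top),\qquad\Ad(W^{-1})P(E_{22})=P(Jww^\top J).\]
Therefore
\[\Ad(A)K(ww^\top)=\Ad(e^{-2ik^2Z}W^{-1})P(E_{22})=P(Jww^\top J).\]
As $E_{11},E_{22},ww^\top$ span $\Sym_2(\R)$, the claim follows.

Exponentiating \eqref{eq:weyl}, we obtain for $x=J$ the relation
\begin{equation}\label{eq:braid}\Ad(V_+(x))V_-(y)=\Ad(V_-(x^{-1}))V_+(-xyx).\end{equation}
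For $g\in\GL_2(\Q)$, the composition of $\iota$ with conjugation by $m(g)$ is again admissible. So \eqref{eq:braid} holds for $x=gJg^\top$, and by continuity whenever $\det x<0$. For $x=\diag(t,-t)$ and $y=cE_{11}$ it reduces to (R1) by \eqref{eq:orth}.
\end{proof}

\subsection{Integrating the relations}

\begin{prop}\label{prop:int}
Let $V_\pm$ be continuous unitary representations of $\g_{\pm1}$ on $\cH$ satisfying {\rm(R0)} and {\rm(R1)}. Then there is a unique continuous unitary representation $V$ of $\widetilde G$ with $V(\exp z)=V_\pm(z)$ for $z\in\g_{\pm1}$.
\end{prop}

\begin{proof}
Uniqueness holds because $\exp\g_{\pm1}$ generate $\widetilde G$. Let $\beta$ be the invariant form of Appendix~\ref{app}.

\medskip\noindent{\bf Part 1:} Consider the sets
\[\cO_-=\{e^{\ad x}f:x\in\g_1,\ f\in R_-\},\qquad\cO_+=\{-e^{\ad y}e:y\in\g_{-1},\ e\in R_+\}.\]
To their elements $\zeta$ we attach the one-parameter groups
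\[T^-_\zeta(c)=\Ad(V_+(x))V_-(cf),\qquad T^+_\zeta(c)=\Ad(V_-(y))V_+(-ce),\]
respectively. The element $\zeta=e^{\ad x}f$ determines its components $f$ and $[x,f]$. Hence $T^-_\zeta$ is well defined by (R0) and Lemma~\ref{lem:app}(a), and the same holds for $T^+_\zeta$.

Call $\zeta$ {\it generic} if $\beta(\zeta,h)\ne0$. For $\zeta=e^{\ad x}f$ this means that $t:=\beta(x,f)\ne0$. By Lemma~\ref{lem:app}(a), we may then take $x=te$ with $(e,f)$ standard, and
\[\zeta=f+t[e,f]-t^2e=-e^{\ad(f/t)}(t^2e).\]
By symmetry, every generic element of $\cO_+$ also has this form. So $\cO_-$ and $\cO_+$ have the same set $\cO$ of generic elements, and (R1) says that $T^-_\zeta=T^+_\zeta=:T_\zeta$ on $\cO$. By their definitions, $T^-$ is covariant under $V_+$ and $T^+$ under $V_-$. Thus, if $\zeta\in\cO$, $z\in\g_{\pm1}$ and $e^{\ad z}\zeta$ is generic, then
\begin{equation}\label{eq:cov}e^{\ad z}\zeta\in\cO\quad\text{and}\quad T_{e^{\ad z}\zeta}=\Ad(V_\pm(z))T_\zeta.\end{equation}

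\noindent{\bf Part 2:} Let $z_1,\dots,z_p\in\g_1\cup\g_{-1}$ and $g_j=e^{\ad z_j}\cdots e^{\ad z_1}$ for $0\le j\le p$. Let $A=V_\pm(z_p)\cdots V_\pm(z_1)$ be the corresponding unitary operator. We claim that
\begin{equation}\label{eq:central}
g_p=e^{t\ad h}\quad\Longrightarrow\quad\Ad(A)V_\pm(z)=V_\pm(e^{\pm t}z)\ \text{ for all }z\in\g_{\pm1}.
\end{equation}
The span of $\cO_-$ contains $\g_{-1}$ and is $\ad\g_1$-invariant, so it equals $\g$. Hence none of the analytic functions $(x,f)\mapsto\beta(g_je^{\ad x}f,h)$ vanishes identically on the connected manifold $\g_1\times R_-$. On the dense set where all of them are non-zero, we can iterate \eqref{eq:cov} to get
\[\Ad(AV_+(x))V_-(cf)=\Ad(V_+(e^tx))V_-(ce^{-t}f).\]
By continuity this also holds for $x=0$ and all $f$. This proves \eqref{eq:central} for $V_-$, and the proof for $V_+$ is symmetric.

\medskip\noindent{\bf Part 3:} Suppose that $V_+$ and $V_-$ together act irreducibly. By \eqref{eq:central} with $t=0$ and Schur's Lemma, they define a projective representation of $\widetilde G$. It is continuous, as one sees in canonical coordinates of the second kind for a basis of $\g$ taken from $\Ad(G)\g_1$. Since $\widetilde G$ is semisimple and simply connected, it lifts to a continuous unitary representation $V$ (\cite{Ba54}). Then $V(\exp z)=\chi_\pm(z)V_\pm(z)$ for characters $\chi_\pm$ of $\g_{\pm1}$. These are dilation invariant by \eqref{eq:central}, hence trivial.

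In general we reduce to separable $\cH$ and write the pair $(V_+,V_-)$ as a direct integral of irreducible pairs of continuous representations. The relations (R0) and (R1) need only be checked for countable dense sets of parameters, so they hold in almost every fiber. The resulting representations of $\widetilde G$ form a measurable field because their operators are words in $V_\pm$. Their direct integral is continuous by dominated convergence.
\end{proof}

\begin{thm}\label{thm:LM}{\rm(Arithmetic L\"uscher--Mack Theorem)}
Assume \eqref{eq:rank} and let $(\pi,\cH)$ be a non-degenerate $*$-representation of $M$. Then there is a unique continuous unitary representation $V$ of $\widetilde G$ on $\cH$ with
\[V(\exp tx)=|\pi(\exp x)|^{\mp it}\quad\text{for}\quad x\in\Lambda_\pm,\ t\in\R.\]
It has positive energy, i.e., its generators satisfy $-i\partial V(z)\ge0$ for $z\in C_\g$. Moreover,
\begin{equation}\label{eq:equiv}\Ad(\pi(g))V(\exp z)=V(\exp\Ad(g)z)\quad\text{for}\quad g\in\Gamma\cap G_0,\ z\in\g.\end{equation}
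This applies in particular to the OS transform of every non-degenerate Hankel positive representation of $(\Gamma,S_\Gamma,\tau)$.
\end{thm}

\begin{proof}
The rational points of the identity component $G_0^\circ$ are dense by real approximation (\cite[Thm.~7.7]{PR94}), and conjugation by them preserves admissibility. By Proposition~\ref{prop:ranktwo} and Lemma~\ref{lem:app}(b), the relations (R0) and (R1) therefore hold for dense sets of pairs. By continuity they hold for all pairs, and Proposition~\ref{prop:int} yields $V$.

The set $\{z:-i\partial V(z)\ge0\}$ is a closed convex invariant cone containing $C_+$, so it contains $C_\g$. Finally, \eqref{eq:equiv} holds for $z\in\Lambda_\pm$ and follows in general from uniqueness.
\end{proof}

\section{Superrigidity for the Siegel modular group}\label{sec:4}

In this section $\Gamma=\Sp_{2n}(\Z)$ with $n\ge2$, and we use the notation of the introduction. Both $\Lambda_\pm$ are identified with the set $\Lambda$ of positive semidefinite integral matrices. Thus $M$ is generated by $u(\Lambda)$, $l(\Lambda)$ and $m(\GL_n(\Z))$. We write $\bar s\in\bar\Gamma=\Sp_{2n}(\F_2)$ for the reduction of $s$ modulo $2$. Reduction turns $\sharp$ into inversion. It maps $M$ onto $\bar\Gamma$, because the image is a subgroup containing all root elements.

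\subsection{Two reductions}

The first lemma removes the hypothesis of non-degeneracy. The second will take us from $M$ to $S_\Gamma$.

\begin{lem}\label{lem:split}
For every $*$-representation $\pi$ of $M$, the subspace $\cH_1=(\ker\pi(s_0))^\perp$ is invariant, and $\pi$ is non-degenerate on it.
\end{lem}

\begin{proof}
We use the joint spectral measure of $\pi(u(\Lambda))$ on the characters $\chi\colon\Lambda\to[-1,1]$. If $\chi(x)\ne0$ for one positive definite $x$, then $\chi$ vanishes nowhere, since for $y\in\Lambda$ we have $jx-y\in\Lambda$ for large $j$. So the support projection $\Pi_+$ of $\pi(u(\1))$ is the spectral projection of the nowhere vanishing characters. For every other character, the $v\in\Z^n$ with $\chi(vv^\top)\ne0$ lie in a proper subspace of $\Q^n$. We define $\Pi_-$ in the same way for $l$.

Say that a sequence in $\Z^n$ {\it escapes} if each proper rational subspace contains only finitely many of its terms. For $v\in\Z^n$, the sequence
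\[v_j=(1+2j^{n+1})v+2(j,j^2,\dots,j^n)^\top\]
escapes. It satisfies $v_j\equiv v\bmod2$ and $t_jv_jv_j^\top\to vv^\top$ for $t_j=(2j^{n+1})^{-2}$. Enumerate the rational hyperplanes, and choose an integral $w_j\perp v_j$ outside those of the first $j$ hyperplanes which differ from $v_j^\perp$. As $n\ge2$, a given hyperplane equals $v_j^\perp$ only finitely often. Hence $(w_j)$ escapes as well.

The operators $A_j=\pi(u(v_jv_j^\top))$ and $B_j=\pi(l(w_jw_j^\top))$ commute. With $\sgn0=0$, dominated convergence gives the strong limits
\[\sgn(A_j)|A_j|^{t_j}\to\Pi_+\pi(u(vv^\top)),\qquad\sgn(B_j)^2\to\Pi_-.\]
So $\Pi_-$ commutes with all $\Pi_+\pi(u(vv^\top))$, and in particular with $\Pi_+$. The $vv^\top$ generate the group $\Sym_n(\Z)$, and $\pi(u(\Lambda))$ acts injectively on $\Pi_+\cH$. It follows that the projection $\Pi=\Pi_+\Pi_-$ commutes with $\pi(u(\Lambda))$. By symmetry it commutes with $\pi(l(\Lambda))$, and it clearly commutes with $\pi(m(\GL_n(\Z)))$. On its range $\pi$ is non-degenerate. Finally, $\pi(s_0)=\pi(u(\1))\Pi\pi(l(\1))$ shows that this range is $\cH_1$.
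\end{proof}

\begin{lem}\label{lem:arith}
For every $\gamma\in\Gamma$ there exist $a,a'\in M$ with $a\gamma a'\in M$.
\end{lem}

\begin{proof}
Multiplying on the left by an element of $M$, we may assume that $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\equiv\1\bmod2$. Then $N=|\det A|$ is odd, and $y=CA^{-1}$ is symmetric with $Ny$ integral. A symmetric matrix over $\Z/N$, $N$ odd, can be diagonalized by a change of basis. After rescaling one basis vector, this change has determinant $1$, and so it lifts to some $g\in\SL_n(\Z)$. Replacing $\gamma$ by $m(g)^{-1}\gamma$ replaces $y$ by $g^\top yg$. We may thus assume that
\[y=y_0+\diag(c_1/a_1,\dots,c_n/a_n),\qquad y_0\in\Sym_n(\Z),\]
with coprime positive integers $a_i,c_i$.

Choose integers $b_i,d_i\ge0$ with $a_id_i-b_ic_i=1$. Let $\delta\in\Gamma$ have the diagonal blocks $(a_i),(b_i),(c_i),(d_i)$. Then $\delta\in M$, since the two elementary matrices generate the monoid $\SL_2(\N_0)$. Both $\gamma$ and $l(y_0)\delta$ map $\R^n\oplus0$ onto the graph of $y$. Therefore
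\[\gamma=l(y_0)\,\delta\,m(g')\,u(x_0)\quad\text{with}\quad g'\in\GL_n(\Z),\ x_0\in\Sym_n(\Z),\]
and $l(j\1)\gamma u(j\1)\in M$ for large $j$.
\end{proof}

\subsection{The extension theorem}

\begin{thm}\label{thm:super}{\rm(Superrigidity Theorem)}
Let $n\ge2$ and let $(\pi,\cH)$ be a $*$-representation of $S_\Gamma$. Then $\cH_1=(\ker\pi(s_0))^\perp$ is invariant. On $\cH_1$ there is a unique pair consisting of a continuous $*$-representation $\pi_c$ of $S$ and a commuting unitary representation $\sigma$ of $\Sp_{2n}(\F_2)$ such that
\[\pi(s)|_{\cH_1}=\pi_c(s)\sigma(\bar s)\quad\text{for}\quad s\in S_\Gamma.\]
This pair has the same commutant as $\pi|_{\cH_1}$.
\end{thm}

\begin{proof}
In Parts 1--3 we consider $\pi$ as a representation of $M$ on $\cH_1$. By Lemma~\ref{lem:split} it is non-degenerate, so Theorem~\ref{thm:LM} provides a representation $V$.

\medskip\noindent{\bf Part 1:} {\it The continuous factor.} Let $S_e$ be the identity component of $S$. Conjugation by $\diag(i\1,\1)$ maps $S_e$ into the complex Olshanski semigroup $G\exp(iC_\g)$. It sends $u(x)$ to $u(ix)$ and $l(y)$ to $l(-iy)$, and it fixes $m(g)$. On fundamental groups it induces the trivial map $\pi_1(\mathrm{SO}_n)\to\pi_1(\mathrm U_n)$. Hence it lifts to an involution preserving homomorphism into the simply connected covering $\widetilde G\exp(iC_\g)$.

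A positive energy representation extends to a continuous $*$-representation of this covering by $g\exp(iz)\mapsto V(g)e^{i\partial V(z)}$ (\cite{Ol81}, \cite[Thm.~XI.2.5]{Ne99}). We thus obtain a continuous $*$-representation $\pi_c$ of $S_e$ by injective operators in $V(\widetilde G)''$, with
\[\pi_c(u(x))=e^{-P(x)},\qquad\pi_c(l(y))=e^{-K(y)}.\]
For $r=m(\diag(-1,1,\dots,1))$ we have $S=S_e\rtimes\{\1,r\}$. By \eqref{eq:equiv}, putting $\pi_c(r):=\pi(r)$ extends $\pi_c$ to $S$.

\medskip\noindent{\bf Part 2:} {\it The signs commute with $V$.} By Lemma~\ref{lem:PK}, the operator $\eps_v=\sgn\pi(u(vv^\top))$ depends only on $v$ modulo $2$. It commutes with $V_+$. As $n\ge2$, there is a non-zero class in $\Z^n/2\Z^n$ whose elements $w$ have $w^\top v$ even. If such a $w$ is primitive, choose $z\in\Z^n$ with $w^\top z=1$. Then $v'=v-(w^\top v)z$ is orthogonal to $w$ and congruent to $v$. So $\eps_v=\eps_{v'}$ commutes with $K(ww^\top)$.

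Every element of the class is a multiple of a primitive one in the same class, and no non-zero quadratic form vanishes on a coset of $2\Z^n$. So these $ww^\top$ span $\Sym_n(\R)$, and $\eps_v$ commutes with $V_-$. It follows that all $\sgn\pi(u(x))$, and likewise all $\sgn\pi(l(y))$, commute with $V$. By \eqref{eq:equiv}, so does $\pi_c(m(g))^{-1}\pi(m(g))$ for $g\in\SL_n(\Z)$.

Let $M_e$ be generated by $u(\Lambda)$, $l(\Lambda)$ and $m(\SL_n(\Z))$. We conclude that
\[\pi(s)=\pi_c(s)\sigma(s)\quad\text{for}\quad s\in M_e,\]
with unitary operators $\sigma(s)$ commuting with $V$. Since $\pi_c(s)$ is injective, $\sigma$ is a well defined homomorphism. It is trivial on $u(2\Lambda)$ and $l(2\Lambda)$.

\medskip\noindent{\bf Part 3:} {\it The finite factor.} By \cite[\S6, Thm.~9]{St68}, $\bar\Gamma$ has a presentation with one generator for each root. The relations say that each generator has square $\1$ and that Chevalley's commutator formula holds for non-opposite roots. The root elements are $m(\1+E_{ij})$, $u(x_I)$ and $l(x_I)$, where $x_{\{i\}}=E_{ii}$ and $x_{\{i,j\}}=E_{ij}+E_{ji}$ for $i\ne j$.

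The map $\sigma$ induces homomorphisms on the two groups
\[u(\Sym_n(\Z))\rtimes m(\SL_n(\Z))\quad\text{and}\quad l(\Sym_n(\Z))\rtimes m(\SL_n(\Z)).\]
This defines $\sigma$ on all root elements. It also proves all commutator relations except those for $u(x_I)$ and $l(x_{I'})$ with $I\ne I'$.

For these we may assume by symmetry that $I\not\subseteq I'$. Put $x=x_I$. Then $yxy'=0$ for all $y,y'\in\Sym_n(\Z)$ supported in $I'\times I'$. If $y\ge0$, we multiply \eqref{eq:comm} on both sides by $u(j\1)$, $j$ large, and get a relation in $M_e$. Therefore
\begin{equation}\label{eq:sigma}\Ad\big(\sigma(u(x))\big)\sigma(l(y))=\sigma(l(y))\,\sigma(m(\1+xy))\,\sigma(u(-xyx)).\end{equation}
Each factor on the right is a homomorphism in $y$, and their ranges commute. For the two outer factors this holds because $l(y)$ and $u(xy'x)$ commute in $M_e$ for $y,y'\ge0$. So \eqref{eq:sigma} extends to $y=x_{I'}$, which is the missing relation. For $x=x_{\{i,j\}}$ and $y=2E_{jj}$ it also gives $\sigma(m(\1+E_{ij}))^2=\1$.

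Thus $\sigma$ factors through $\bar\Gamma$. As $\bar r=\1$, we have $\pi(r)\sigma(s)\pi(r)=\sigma(rsr)=\sigma(s)$. Hence $\sigma$ commutes with $\pi_c(S)$, and $\pi'(s):=\pi_c(s)\sigma(\bar s)$ is a $*$-representation of $S_\Gamma$ on $\cH_1$ which agrees with $\pi$ on $M$.

\medskip\noindent{\bf Part 4:} {\it From $M$ to $S_\Gamma$.} Let $\Pi$ be the projection onto $\cH_1$. For $s\in S_\Gamma$, choose $a,a'\in M$ with $asa'\in M$ (Lemma~\ref{lem:arith}). On $\cH_1$ we then have
\[\pi'(a)\,\Pi\pi(s)\,\pi'(a')=\pi(asa')=\pi'(a)\pi'(s)\pi'(a').\]
The outer factors are injective with dense range, so $\Pi\pi(s)|_{\cH_1}=\pi'(s)$. Applied to $s^\sharp s$, this gives $\|\pi(s)\xi\|=\|\pi'(s)\xi\|=\|\Pi\pi(s)\xi\|$ for $\xi\in\cH_1$. Therefore $\cH_1$ is invariant, and $\pi=\pi'$ on it.

\medskip\noindent{\bf Part 5:} {\it Uniqueness.} For any pair as in the theorem, $\pi_c(u(x))$ is positive and injective, as it lies on a continuous hermitian one-parameter semigroup. So for $x\in\Lambda$ the polar decomposition of $\pi(u(x))$ determines both factors, and the same holds for $l(x)$. This determines $\sigma$, because the reductions of these elements generate $\bar\Gamma$. By taking roots and limits, it also determines $\pi_c$ on $\exp C_\pm$. For $x\ge0$ we have
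\[u(x)l(\1)=l((\1+x)^{-1})\,m(\1+x)\,u(x(\1+x)^{-1}),\]
so $\pi_c(m(\1+x))$ is determined. These elements and $r$ generate the group $G_0$. The statement on commutants follows from the construction.
\end{proof}

A positive Hankel operator on $\ell^2(S_\Gamma)$ has a matrix of the form $(\phi(s^\sharp t))_{s,t}$, where $\phi$ is a diagonal matrix coefficient of its OS transform. By the theorem, $\phi$ agrees on the ideal $S_\Gamma s_0S_\Gamma$ with a continuous positive definite function on $S\times\bar\Gamma$. This is the analogue of the representation of a positive Hankel matrix by a Carleson measure. The next corollary describes the representations which take the place of the points of the interval.

\begin{cor}\label{cor:irr}
Let $n\ge2$ and let $\pi$ be an irreducible $*$-representation of $S_\Gamma$ with $\pi(s_0)\ne0$. Then $\pi(s)=\pi_c(s)\otimes\sigma(\bar s)$, where $\sigma$ is irreducible and $\pi_c$ is the analytic continuation of an irreducible unitary highest weight representation $V$ of $\widetilde G$. Either $\pi$ factors through a finite group, or
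\[\|\pi(s_0)\|\le(\sqrt2-1)^{n/2}.\]
This bound is attained.
\end{cor}

\begin{proof}
Theorem~\ref{thm:super} gives the tensor decomposition with irreducible factors. For a lift $\tilde r\in\widetilde G$ of $r$, the operator $V(\tilde r)^{-1}\pi_c(r)$ commutes with $V$, hence with $\pi_c(S)$, and so it is scalar. Thus $V$ is irreducible. Having positive energy, it is a highest weight representation (\cite[Ch.~X]{Ne99}). If $V$ is trivial, then $\pi$ factors through $\Z/2\times\bar\Gamma$.

Otherwise the classification in \cite{EHW83} shows that the lowest eigenvalue of $D=-i\partial V\left(\begin{smallmatrix}0&\1\\-\1&0\end{smallmatrix}\right)$ is at least $n/2$, with equality for the even oscillator representation. The element $s_0^\sharp s_0=\left(\begin{smallmatrix}3&2\\4&3\end{smallmatrix}\right)\otimes\1$ is $G_0$-conjugate to $\exp t\left(\begin{smallmatrix}0&\1\\\1&0\end{smallmatrix}\right)$ with $e^t=(1+\sqrt2)^2$. Hence $\|\pi(s_0)\|^2=\|e^{-tD}\|\le(\sqrt2-1)^n$.
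\end{proof}

\subsection{From the lattice to the Lie group}

We finally show that Hankel positivity for $\Gamma$ leads to reflection positivity for $G$.

\begin{thm}\label{thm:transfer}{\rm(The lattice and the Lie group have the same OS transforms)}
Let $n\ge2$ and let $\pi$ be a non-degenerate $*$-representation of $S_\Gamma$ with continuous factor $\pi_c$. Then the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\pi$ is the OS transform of a Hankel positive representation of $(\Gamma,S_\Gamma,\tau)$.
\item[\rm(b)] $\pi_c$ is the OS transform of a continuous reflection positive representation of $(G,S,\tau)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\lambda$ be the regular representation of $\bar\Gamma$. Then $\pi\otimes\lambda\cong\pi_c|_{S_\Gamma}\otimes\lambda$, and $\lambda$ contains the trivial representation. By Theorem~\ref{thm:dil}, (a) is therefore equivalent to
\begin{equation}\label{eq:dilG}\pi_c(\gamma)=j^*U(\gamma)j\quad\text{for}\quad\gamma\in S_\Gamma,\end{equation}
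for some unitary representation $(U,\cE)$ of $\Gamma$ and an isometry $j$. In particular, (b) implies (a).

Now assume \eqref{eq:dilG}. Let $B(G)$ be the Banach algebra of matrix coefficients of continuous unitary representations of $G$, and let $A(G)$ be the closure of its compactly supported elements. It contains the coefficients of all multiples of the regular representation (\cite{Ey64}). For $a,a'\in C_c(G,\cE)$, the function
\begin{equation}\label{eq:ind}s\mapsto\sum_{\gamma\in\Gamma}\int_G\la a(g),U(\gamma)a'(\gamma^{-1}g^{-1}s)\ra\,dg\end{equation}
lies in $B(G)$. Indeed, it is the coefficient of $\mathrm{Ind}_\Gamma^GU$ for the two vectors
\[g\mapsto\sum_\gamma U(\gamma)a(g\gamma)\quad\text{and}\quad g\mapsto\sum_\gamma U(\gamma)a'(\gamma^{-1}g^{-1}).\]

The element $p=s_0^\sharp s_0$ is an interior point of $S$. Choose a non-zero $0\le\chi\in C_c(G)$ supported so close to $p$ that $g$, $g^{-1}p^2$ and $p^2g^{-1}$ lie in $S$ for $g\in\operatorname{supp}\chi$. For $\xi\in\cH$, put
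\[a(g)=\chi(g)j\pi_c(g)^*\xi,\qquad a'(g)=\chi(g)j\pi_c(g)\xi.\]
If $s\in p^2Sp^2$ and $s=g\gamma g'$ with $g,g'\in\operatorname{supp}\chi$, then $\gamma\in S_\Gamma$. So, by \eqref{eq:dilG}, the function \eqref{eq:ind} equals $\psi(s)\la\xi,\pi_c(s)\xi\ra$ on $p^2Sp^2$, where
\[\psi(s)=\sum_{\gamma\in\Gamma}\int_G\chi(g)\chi(\gamma^{-1}g^{-1}s)\,dg.\]

It remains to divide by $\psi$. This is a coefficient of $L^2(G/\Gamma)$. Thus $\psi=c-\psi_0$, where $c>0$ and $\psi_0$ is a coefficient of the orthogonal complement of the constants. Since $G$ is simple of real rank at least $2$, every unitary representation without non-zero fixed vectors has a tensor power contained in a multiple of the regular representation (\cite{Co79}). Hence $\psi_0^k\in A(G)$ for some $k$. Choose a compactly supported $\alpha\in B(G)$ with $\|\psi_0^k-\alpha\|<c^k$. Then $c^k-\psi_0^k+\alpha$ is invertible in $B(G)$, and $\psi$ divides $c^k-\psi_0^k$. So there is a $\psi'\in B(G)$ with $\psi\psi'=1$ outside $\operatorname{supp}\alpha$.

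Consider $\omega\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)=|\det A\det D|$. The decompositions $S=\exp(C_\pm)G_0\exp(C_\mp)$ and the inequality $\det(\1+xy)\ge1$ for $x,y\ge0$ show that $\omega\ge1$ and $\omega(st)\ge\omega(s)\omega(t)$ on $S$. As $\omega(p)=9^n$, the set $p^NSp^N$ misses $\operatorname{supp}\alpha$ for some $N\ge2$. Therefore
\[s\mapsto\la\pi_c(p^N)\xi,\pi_c(s)\pi_c(p^N)\xi\ra=\la\xi,\pi_c(p^Nsp^N)\xi\ra\]
is the restriction to $S$ of an element of $B(G)$. The vectors $\pi_c(p^N)\xi$ are dense, so (b) follows from Theorem~\ref{thm:dil}(d).
\end{proof}

\appendix
\section{Rank one elements in tube type Lie algebras}\label{app}

In this appendix we derive the structural facts used in Section~\ref{sec:3} from standard Jordan theory (\cite{FK94}). Both $\g_1$ and $\g_{-1}$ can be identified with a simple euclidean Jordan algebra $\mathcal J$ in such a way that $C_\pm$ is the cone of squares and $[x,y]$ acts on $\g_1$ by $2\,x\Box y$. Then $R_\pm$ consists of the positive multiples of primitive idempotents. We normalize the invariant symmetric form $\beta$ of $\g$ by $\beta(x,y)=\operatorname{tr}(xy)$ for $x\in\g_1$ and $y\in\g_{-1}$. For $e\in R_+$ we have $[e,[e,y]]=-2\beta(e,y)e$. So a pair $(e,f)\in R_+\times R_-$ is standard if and only if $\beta(e,f)=1$.

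\begin{lem}\label{lem:app}
In the setting of Section~\ref{sec:2}, the following assertions hold:
\begin{itemize}
\item[\rm(a)] The centralizer of $f\in R_-$ in $\g_1$ is spanned by elements of $R_+$. Every $x\in\g_1$ with $t=\beta(x,f)\ne0$ is congruent modulo this centralizer to some $te$ with $(e,f)$ standard. The same holds with $\g_1$ and $\g_{-1}$ exchanged.
\item[\rm(b)] $G_0^\circ$ acts transitively on $R_\pm$, on the commuting pairs, and on the standard pairs.
\item[\rm(c)] There exists an admissible homomorphism $\Sp_4\to\mathbf G$.
\end{itemize}
\end{lem}

\begin{proof}
The group $G_0^\circ$ acts on $\mathcal J$ as the identity component of the automorphism group of the cone. It maps any Jordan frame to any other (\cite[\S IV.2]{FK94}) and can rescale the members of a frame independently. So it is transitive on $R_\pm$, and we may assume that $f$ is a primitive idempotent $c$.

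(a) We have $x\Box c=0$ if and only if $x$ lies in the Peirce subalgebra $\mathcal J_0=\{x:xc=0\}$. This subalgebra is spanned by primitive idempotents of $\mathcal J$. The Frobenius transformations with respect to $c$ come from $G_0^\circ$ and fix $f$ and $\mathcal J_0$ pointwise. If $t=\operatorname{tr}(xc)\ne0$, one of them maps $x$ into $tc+\mathcal J_0$ (\cite[\S VI.3]{FK94}). This proves (a).

(b) If $(e,f)$ is standard, the same transformation maps $e$ to a rank one element of $c+\mathcal J_0$, which must be $c$. If $(e,f)$ is a commuting pair, then $c$ and a multiple of $e$ belong to a common Jordan frame.

(c) Choose a maximal $\Q$-split torus whose Lie algebra $\mathfrak a$ contains $h$. By \eqref{eq:rank} it is maximal $\R$-split. Its roots are $\pm\epsilon_i\pm\epsilon_j$ and $\pm2\epsilon_i$, with $\epsilon_i(h)=\frac12$, and the long root spaces are lines spanned by elements of $R_\pm$. By \cite[Thm.~7.2]{BT65}, there is a split $\Q$-subalgebra containing $\mathfrak a$ with the same root system. The roots in the span of $\epsilon_1,\epsilon_2$ give a graded $\Q$-homomorphism $\Sp_4\to\mathbf G$.

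The matrices $vv^\top\ne0$ are conjugate to $E_{11}$ under $\GL_2(\R)^\circ$. After composing with $\tau$ if necessary, they are therefore mapped into $R_+$ in degree $1$. In degree $-1$ they are then mapped into $R_-$, because the two copies of $E_{11}$ belong to an $\mathfrak{sl}_2$-triple and so have $\beta=1$.
\end{proof}

\end{document}
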